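\documentclass{amsart}
\usepackage{amssymb,esint,mathtools}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\norm[1]{\lVert #1\rVert}
\newcommand\mat[1]{\boldsymbol{#1}}
\newcommand\arr[1]{\boldsymbol{\dot{#1}}}
\newcommand\Tr{\operatorname{\dot{T}r}}
\newcommand\M{\operatorname{\dot{M}}}
\newcommand\re{\operatorname{Re}}
\newcommand\R{\mathbb{R}}
\newcommand\1{\mathbf{1}}
\newcommand\D{\mathcal{D}}
\newcommand\s{\mathcal{S}}
\newcommand\A{\mathcal{A}}
\newcommand\B{\mathfrak{B}}
\newcommand\E{\mathcal{E}}
\newcommand\PP{\mathcal{P}}
\newcommand\Nt{\widetilde N_+}
\newcommand\pureH{\parallel}

\begin{document}

\title[A pointwise nontangential estimate]{A pointwise nontangential estimate and the Neumann problem for higher order elliptic equations}
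\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the nontangential estimates of Barton, Hofmann and Mayboroda for the Neumann problem and for layer potentials of higher order elliptic operators with $t$-independent coefficients. The proof is based on an elementary pointwise bound on the nontangential maximal function of a solution in terms of its Dirichlet and Neumann boundary values.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns operators
\begin{equation}\label{eqn:L}
Lu=(-1)^m\sum_{\abs\alpha=\abs\beta=m}\partial^\alpha(A_{\alpha\beta}\,\partial^\beta u)
\end{equation}
in $\R^{n+1}$, where $m,n\geq1$. The coefficients are complex, bounded and measurable, and are $t$-independent:
\begin{equation}\label{eqn:t}
\mat A(x,t)=\mat A(x),\qquad x\in\R^n,\ t\in\R.
\end{equation}

In \cite{BHM}, Barton, Hofmann and Mayboroda obtained nontangential estimates for the Neumann problem (Theorem~\ref{thm:Neumann} below) and for layer potentials (Theorem~\ref{thm:potentials}). We reprove both results in full. The new ingredient is a pointwise inequality, Theorem~\ref{thm:pointwise}, whose proof needs only classical facts about Sobolev spaces, the Lax--Milgram lemma and the Caccioppoli inequality. The notation of this introduction is explained in Section~\ref{sec:dfn}.

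\subsection{Solutions to the Neumann problem}

The $L^2$ Neumann problem was solved with nontangential estimates by Jerison and Kenig \cite{JK81} for harmonic functions in Lipschitz domains, and by Kenig and Pipher \cite{KP93} for real symmetric second order operators whose coefficients are constant in a transverse direction. Complex self-adjoint second order systems were treated in \cite{AAM10}, and the bilaplacian in Lipschitz domains in \cite{Ver05}.

For operators of arbitrary order, suppose that $\mat A$ is self-adjoint and that
\begin{equation}\label{eqn:slices}
\re\langle\nabla^m\Phi(\,\cdot\,,t),\mat A\nabla^m\Phi(\,\cdot\,,t)\rangle_{\R^n}\geq\lambda\norm{\nabla^m\Phi(\,\cdot\,,t)}_2^2
\end{equation}
for all $\Phi\in C_0^\infty(\R^{n+1})$ and $t\in\R$. It was shown in \cite{BHM18} that for $\arr g\in L^2(\R^n)$ and $\arr h\in\dot W^2_{-1}(\R^n)$, each of the problems
\begin{gather}
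\label{eqn:regular}
\left\{\begin{gathered}
Lw=0\text{ in }\R^{n+1}_+,\qquad \M_{\mat A}^+w\owns\arr g,\\
\norm{\A_2^+(t\nabla^m\partial_tw)}_2+\sup_{t>0}\norm{\nabla^mw(\,\cdot\,,t)}_2\leq C\norm{\arr g}_2,
\end{gathered}\right.\\
\label{eqn:rough}
\left\{\begin{gathered}
Lv=0\text{ in }\R^{n+1}_+,\qquad \M_{\mat A}^+v\owns\arr h,\\
\norm{\A_2^+(t\nabla^mv)}_2\leq C\norm{\arr h}_{\dot W^2_{-1}(\R^n)}
\end{gathered}\right.
\end{gather}
has a solution, unique modulo polynomials of degree at most $m-1$. (The boundary condition in \eqref{eqn:rough} is understood in a generalized sense, which we will not need.) The main theorem of \cite{BHM} is the following.

\begin{thm}\label{thm:Neumann}
Let $\mat A$ be $t$-independent and self-adjoint, with $\norm{\mat A}_{L^\infty}\leq\Lambda$, and assume \eqref{eqn:slices}. Let $w$ and $v$ solve \eqref{eqn:regular} and \eqref{eqn:rough}. Then, after a suitable polynomial of degree at most $m-1$ is added to $v$,
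\[
\norm{\Nt(\nabla^mw)}_2\leq C\norm{\arr g}_2,\qquad
\norm{\Nt(\nabla^{m-1}v)}_2\leq C\norm{\arr h}_{\dot W^2_{-1}(\R^n)},
\]
where $C$ depends only on $n$, $m$, $\lambda$ and $\Lambda$.
\end{thm}

The proof in \cite{BHM} represents $w$ and $v$ as double layer potentials. These are estimated using bounds on the single layer potential, which come from kernel estimates for the fundamental solution, a Calder\'on--Zygmund decomposition, and a passage from $L$ to the operator $\Delta^ML\Delta^M$. We replace all of this by the next theorem, in which self-adjointness plays no role.

\begin{thm}\label{thm:pointwise}
Let $\mat A$ satisfy \eqref{eqn:t} and \eqref{eqn:elliptic}, and let $\frac{2n}{n+1}<q<2$. Suppose that $Lw=0$ in $\R^{n+1}_+$ and that
\begin{equation}\label{eqn:growth}
\sup_{r\geq1}\frac1{r^{n+1}}\int_{B(0,r)\cap\R^{n+1}_+}\abs{\nabla^mw}^2<\infty.
\end{equation}
Let $\arr f=\Tr_{m-1}^+w$ and $\arr g\in\M_{\mat A}^+w$, and suppose that $\nabla_\pureH\arr f$ and $\arr g$ lie in $L^q_{loc}(\R^n)$. Then at every point of $\R^n$,
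\[
\Nt(\nabla^mw)\leq C_q\,\mathcal M\bigl(\abs{\nabla_\pureH\arr f}^q+\abs{\arr g}^q\bigr)^{1/q}.
\]
\end{thm}

The idea is simple. In a large box centered on the boundary, the extension of $\nabla^m w$ by zero is close to $\nabla^mU$ for a solution $U$ in the whole box, with an error controlled by the boundary data. Thus $\nabla^mU$ is small below the boundary. High $t$-derivatives of $\nabla^mU$ are small by the Caccioppoli inequality, and so a finite difference in $t$ carries the smallness to the upper side.

Theorem~\ref{thm:pointwise} gives the bound on $w$ in Theorem~\ref{thm:Neumann} at once. For $v$ we apply it to a primitive in $t$; here we also use the $L^2$ trace theorem of \cite{BHM19b} to pass from the area integral in \eqref{eqn:rough} to boundary values. For Lax--Milgram solutions even this is unnecessary: Section~\ref{sec:Rellich} derives both estimates from a Rellich inequality, with no use of area integrals.

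The closest earlier inequalities known to us are the pointwise bounds of Cotlar type on layer potentials in \cite{AAAHK11} and \cite{BHM}. These depend on kernel estimates, and require De Giorgi--Nash bounds and the condition $2m\geq n+1$, respectively. For $m=1$, comparisons in norm between nontangential maximal functions and boundary values follow from the functional calculus of first order systems \cite{AAM10,AA11,AS16}. The individual devices we use are also known. Extension of Cauchy data followed by propagation of smallness is the standard approach to stability for the Cauchy problem \cite{ARRV09}. The Caccioppoli inequality is iterated along directions of invariance in \cite{AAAHK11} and, for periodic coefficients, in \cite{AKS23}. Our iteration over scales is of Campanato type. Integration in $t$ and horizontal Hodge decompositions are familiar from the second order theory; see, for example, \cite{HKMP15}.

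\subsection{Layer potentials}

The same method proves the remaining results of \cite{BHM}.

\begin{thm}\label{thm:potentials}
Let $\mat A$ satisfy \eqref{eqn:t} and \eqref{eqn:elliptic}. There is an $\varepsilon>0$, depending only on $n$, $m$, $\lambda$ and $\Lambda$, such that for $\abs{p-2}<\varepsilon$ and all inputs in the indicated spaces,
\begin{align}
\label{eqn:S1}\norm{\Nt(\nabla^m\s^L\arr g)}_p&\leq C_p\norm{\arr g}_p,\\
\label{eqn:S0}\norm{\Nt(\nabla^{m-1}\s^L_\nabla\arr h)}_p&\leq C_p\norm{\arr h}_p,\\
\label{eqn:D1}\norm{\Nt(\nabla^m\D^{\mat A}\arr\varphi)}_p&\leq C_p\norm{\arr\varphi}_{\dot W\!A^p_{m-1,1}(\R^n)},\\
\label{eqn:D0}\norm{\Nt(\nabla^{m-1}\D^{\mat A}\arr f)}_p&\leq C_p\norm{\arr f}_{\dot W\!A^p_{m-1,0}(\R^n)}.
\end{align}
If also $p\geq2$, these bounds remain true with $\Nt(\nabla^{m-1+k}\,\cdot\,)$ replaced by $\A_2^+(t\nabla^m\partial_t^k\,\cdot\,)$, $k=0,1$.
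\end{thm}

For this theorem we start, as \cite{BHM} does, from the $L^2$ area integral bounds of \cite{BHM17,BHM19a} and the trace theorem of \cite{BHM19b}. They are stated in Section~\ref{sec:known}; neither contains a nontangential estimate. We keep from \cite{BHM} the plan of reaching $p>2$ by Gehring's lemma and $p<2$ by duality, but Theorem~\ref{thm:pointwise} allows the four potentials to be treated together.

For second order operators these bounds may be found in \cite{AS16}; see also \cite{AAAHK11,HMM15}. Barton \cite{Bar19,Bar25} has enlarged the range of $p$ in the higher order case. Those papers take Theorem~\ref{thm:potentials} as an input, and we do not reprove their results.

\subsection{Outline}

Section~\ref{sec:dfn} fixes notation and Section~\ref{sec:prelim} lists the results we quote. In Section~\ref{sec:pointwise} we prove Theorem~\ref{thm:pointwise} and its counterpart for $\nabla^{m-1}v$. Theorem~\ref{thm:Neumann} is proven in Section~\ref{sec:Neumann}, and Theorem~\ref{thm:potentials} in Section~\ref{sec:potentials}.

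\section{Definitions}\label{sec:dfn}

We write $\norm{\,\cdot\,}_p$ for the norm in $L^p(\R^n)$, and $p'=p/(p-1)$. The Hardy--Littlewood maximal operator over cubes in $\R^n$ is $\mathcal M$, the horizontal gradient is $\nabla_\pureH$, and $\1_+$ is the indicator of $\R^{n+1}_+$. The space $\dot W^2_m$ consists of functions with $\nabla^mu\in L^2$, normed by $\norm{\nabla^mu}_{L^2}$, and $\dot W^2_{-1}(\R^n)$ is the dual of $\dot W^2_1(\R^n)$.

\subsection{Arrays and elliptic operators}

Dotted letters denote arrays indexed by the multiindices of a fixed length; $\nabla^ku$ is the array $(\partial^\alpha u)_{\abs\alpha=k}$. We let $\vec e_j$ be the unit multiindices and $\arr e_\alpha$ the unit arrays. Set $\langle\arr F,\arr G\rangle_\Omega=\sum_\alpha\int_\Omega\overline{F_\alpha}\,G_\alpha$ and
\[
\B_\pm(\Phi,u)=\langle\nabla^m\Phi,\mat A\nabla^mu\rangle_{\R^{n+1}_\pm},\qquad \B=\B_++\B_-.
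\]
From now on we assume \eqref{eqn:t} and
\begin{equation}\label{eqn:elliptic}
\norm{\mat A}_{L^\infty}\leq\Lambda,\qquad
\re\B(\Phi,\Phi)\geq\lambda\norm{\nabla^m\Phi}_{L^2(\R^{n+1})}^2\quad\text{for all }\Phi\in\dot W^2_m(\R^{n+1}),
\end{equation}
where matrices carry the operator norm. The second inequality follows from \eqref{eqn:slices} by integration in $t$. We say that $Lu=0$ in $\Omega$ if $\nabla^mu\in L^2_{loc}(\Omega)$ and $\B(\Phi,u)=0$ for all $\Phi\in C_0^\infty(\Omega)$.

The positive constants $C$ and $\varepsilon$ depend only on $n$, $m$, $\lambda$, $\Lambda$ and any subscripts shown. Our hypotheses are preserved by translations, by dilations, by the reflection $t\mapsto-t$, and by passage to the adjoint coefficients $\mat A^*$, whose operator is $L^*$.

\subsection{Function spaces and boundary data}

The nontangential maximal function and the area integral are
\begin{align*}
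\Nt H(x)&=\sup_{\abs{x-y}<s}\biggl(\fint_{B((y,s),s/2)}\abs H^2\biggr)^{1/2},\\
\A_2^+H(x)&=\biggl(\iint_{\abs{x-y}<t}\abs{H(y,t)}^2\frac{dy\,dt}{t^{n+1}}\biggr)^{1/2}.
\end{align*}
Replacing $t$ by $\abs t$ in the region of integration and in the measure defines the two-sided area integral $\A_2^*$. By Fubini's theorem,
\begin{equation}\label{eqn:Fubini}
\norm{\A_2^+(tH)}_2^2=c_n\int_{\R^{n+1}_+}\abs{H}^2\,t\,dx\,dt.
\end{equation}

For smooth $\Phi$ let $\Tr_j\Phi=\nabla^j\Phi(\,\cdot\,,0)$. The spaces $\dot W\!A^p_{m-1,0}(\R^n)$ and $\dot W\!A^p_{m-1,1}(\R^n)$ are the completions of $\{\Tr_{m-1}\Phi:\Phi\in C_0^\infty(\R^{n+1})\}$ under $\norm{\arr f}_p$ and $\norm{\nabla_\pureH\arr f}_p$, respectively.

Let $u$ be a solution in $\R^{n+1}_\pm$ such that $\nabla^mu$ is square integrable on bounded subsets of $\R^{n+1}_\pm$. Then $\Tr^\pm_{m-1}u$ denotes the Sobolev trace of $\nabla^{m-1}u$, and $\arr g\in\M^\pm_{\mat A}u$ means that
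\[
\B_\pm(\Phi,u)=\langle\Tr_{m-1}\Phi,\arr g\rangle_{\R^n}\qquad\text{for all }\Phi\in C_0^\infty(\R^{n+1}).
\]
We measure the boundary values of $u$ at two levels of smoothness:
\begin{align*}
\E^\pm_{1,p}(u)&=\norm{\nabla_\pureH\Tr^\pm_{m-1}u}_p+\sup\bigl\{\abs{\B_\pm(\Phi,u)}:\norm{\Tr_{m-1}\Phi}_{p'}\leq1\bigr\},\\
\E^\pm_{0,p}(u)&=\inf_{\arr c}\norm{\Tr^\pm_{m-1}u-\arr c}_p+\sup\bigl\{\abs{\B_\pm(\Phi,u)}:\norm{\nabla_\pureH\Tr_{m-1}\Phi}_{p'}\leq1\bigr\}.
\end{align*}
Here $\Phi\in C_0^\infty(\R^{n+1})$ and $\arr c$ ranges over constant arrays. The two suprema are the $L^p$ and $\dot W^p_{-1}$ norms of $\M^\pm_{\mat A}u$.

Let $1<p<\infty$. By the Hahn--Banach theorem, if $\E^+_{1,p}(u)<\infty$ then there is a $\arr g\in\M^+_{\mat A}u$ with $\norm{\arr g}_p\leq\E^+_{1,p}(u)$. Likewise, if $\E^+_{0,p}(u)<\infty$ then there is an array $\arr H$ with $\norm{\arr H}_p\leq C\E^+_{0,p}(u)$ and
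\begin{equation}\label{eqn:H}
\B_+(\Phi,u)=\langle\Tr_m\Phi,\arr H\rangle_{\R^n}\qquad\text{for all }\Phi\in C_0^\infty(\R^{n+1}).
\end{equation}

\subsection{The double and single layer potentials}\label{sec:dfn:potentials}

Let $\mathfrak T$ be the set of arrays in $C_0^\infty(\R^n)$ with integral zero. It is dense in $L^p(\R^n)$ for $1<p<\infty$, and in $\dot W^2_{-1}(\R^n)$. If $\arr g\in\mathfrak T$, then $\Phi\mapsto\langle\Tr_{m-1}\Phi,\arr g\rangle_{\R^n}$ is bounded on $\dot W^2_m$, because $\arr g\in\dot H^{-1/2}(\R^n)$.

Given $F\in C_0^\infty(\R^{n+1})$ and $\arr g\in\mathfrak T$, the Lax--Milgram lemma provides $Y\in\dot W^2_m(\R^{n+1})$ with
\begin{equation}\label{eqn:Y}
\B(\Phi,Y)=\langle\Tr_{m-1}\Phi,\arr g\rangle_{\R^n}-\B_+(\Phi,F)\qquad\text{for all }\Phi\in\dot W^2_m(\R^{n+1}).
\end{equation}
The definitions of the layer potentials in \cite{BHM17,BHM} amount to
\begin{equation}\label{eqn:u}
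u=\s^L\arr g-\D^{\mat A}(\Tr_{m-1}F)=Y+\1_+F.
\end{equation}
This function solves $Lu=0$ in $\R^{n+1}_\pm$. The modified single layer potential of \cite{BHM19a} is given, for $\abs\gamma=m-1$ and $1\leq j\leq n$, by
\begin{equation}\label{eqn:Snabla}
\s^L_\nabla(h\arr e_{\gamma+\vec e_{n+1}})=-\partial_t\s^L(h\arr e_\gamma),\qquad
\s^L_\nabla(h\arr e_{\gamma+\vec e_j})=-\s^L((\partial_jh)\arr e_\gamma).
\end{equation}
All three operators are extended to general inputs by density.

Formula \eqref{eqn:u} determines $\nabla^{m-1}u$ only up to a constant array. At most one choice of that constant is compatible with $\Nt(\nabla^{m-1}u)\in L^p(\R^n)$, namely the one for which the averages of $\nabla^{m-1}u$ over $B((0,s),s/2)$ tend to zero as $s\to\infty$. This is the normalization meant in \eqref{eqn:S0} and \eqref{eqn:D0}, and it is the one produced by the kernel formula for $\s^L_\nabla$ used in \cite{BHM}.

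\section{Preliminaries}\label{sec:prelim}

\subsection{Regularity results}

We need two standard interior estimates; see \cite{Bar16}. The second is used only in Section~\ref{sec:potentials}.

\begin{lem}\label{lem:interior}
Suppose that $Lu=0$ in $B(X,2r)$ and $\nabla^mu\in L^2(B(X,2r))$. Then
\begin{align}
\label{eqn:Caccioppoli}
\norm{\nabla^mu}_{L^2(B(X,r))}&\leq\frac Cr\norm{\nabla^{m-1}u}_{L^2(B(X,2r))},\\
\label{eqn:RH}
\biggl(\fint_{B(X,r)}\abs{\nabla^mu}^2\biggr)^{1/2}&\leq C\biggl(\fint_{B(X,2r)}\abs{\nabla^mu}^{1/2}\biggr)^2.
\end{align}
\end{lem}

By \eqref{eqn:t}, difference quotients in $t$ of a solution are solutions. Applying \eqref{eqn:Caccioppoli} to them shows that $\partial_tu$ is a solution and that
\begin{equation}\label{eqn:dt}
\norm{\nabla^m\partial_tu}_{L^2(B(X,r))}\leq\frac Cr\norm{\nabla^mu}_{L^2(B(X,2r))}.
\end{equation}

We also record that, for $\varphi\in\dot W^2_m(\R^n)$ regarded as a function independent of $t$,
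\begin{equation}\label{eqn:horizontal}
\re\langle\nabla^m\varphi,\mat A\nabla^m\varphi\rangle_{\R^n}\geq\lambda\norm{\nabla^m\varphi}_2^2.
\end{equation}
By density we may assume $\varphi\in C_0^\infty(\R^n)$. Then apply \eqref{eqn:elliptic} to $\varphi(x)\chi(t/T)$ with $0\neq\chi\in C_0^\infty(\R)$, divide by $T$, and let $T\to\infty$.

\subsection{Area integral bounds}\label{sec:known}

Theorem~\ref{thm:pointwise} uses none of the results in this subsection. Theorem~\ref{thm:Neumann} uses only the case $k=0$, $p=2$ of the first.

\begin{thm}[\cite{BHM19b}]\label{thm:trace}
There is an $\varepsilon>0$ such that if $u\in\dot W^2_m(\R^{n+1}_+)$, $Lu=0$ in $\R^{n+1}_+$, $k\in\{0,1\}$ and $2\leq p<2+\varepsilon$, then
\[
\E^+_{k,p}(u)\leq C_p\norm{\A_2^+(t\nabla^m\partial_t^ku)}_p.
\]
\end{thm}

This is the main theorem of \cite{BHM19b}, restricted to solutions of finite energy. The side conditions imposed there hold for such solutions: $\nabla^m\partial_t^ku\in L^2(\R^n\times(\sigma,\infty))$ for $\sigma>0$ by \eqref{eqn:dt}, and $x\mapsto\norm{\nabla^mu}_{L^2(B((x,1),1/2))}$ lies in $L^2\cap L^\infty$. For such solutions, the Neumann boundary values of \cite{BHM19b} agree with those defined above.

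\begin{thm}[\cite{BHM17,BHM19a}]\label{thm:square}
If $u$ is given by \eqref{eqn:u}, then
\begin{align*}
\norm{\A_2^*(t\nabla^m\partial_tu)}_2&\leq C\norm{\nabla_\pureH\Tr_{m-1}F}_2+C\norm{\arr g}_2,\\
\norm{\A_2^*(t\nabla^mu)}_2&\leq C\norm{\Tr_{m-1}F}_2+C\norm{\arr g}_{\dot W^2_{-1}(\R^n)}.
\end{align*}
\end{thm}

Finally, we use Gehring's lemma in the following form.

\begin{lem}\label{lem:Gehring}
Let $a,d\in L^2(\R^n)$ be nonnegative, and suppose that for every cube $Q$,
\begin{equation}\label{eqn:Gehring}
\biggl(\fint_Qa^2\biggr)^{1/2}\leq C_0\fint_{8Q}a+C_0\biggl(\fint_{8Q}d^2\biggr)^{1/2}.
\end{equation}
Then $\norm a_p\leq C_1\norm d_p$ for $2\leq p<2+\delta$, where $\delta>0$ depends only on $n$ and $C_0$, and $C_1$ only on $n$, $C_0$ and $p$.
\end{lem}

Subdividing $Q$ replaces $8Q$ by $2Q$. The lemma is then \cite[Chapter~V, Proposition~1.1]{Gia83}, applied in cubes increasing to $\R^n$.

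\section{The pointwise estimate}\label{sec:pointwise}

In this section $\frac{2n}{n+1}<q<2$, and
\[
Q_r=(-r,r)^n,\qquad\Omega_r=Q_r\times(-r,r),\qquad\Omega_r^\pm=\Omega_r\cap\R^{n+1}_\pm.
\]

\subsection{Extension across the boundary}

\begin{lem}\label{lem:extend}
Let $w$, $\arr f$ and $\arr g$ be as in Theorem~\ref{thm:pointwise}, and let $R>0$. There is a function $U$ with $LU=0$ in $\Omega_R$ and
\[
\biggl(\fint_{\Omega_R}\abs{\nabla^mU-\1_+\nabla^mw}^2\biggr)^{1/2}\leq C_q\biggl(\fint_{Q_R}\abs{\nabla_\pureH\arr f}^q+\abs{\arr g}^q\biggr)^{1/q}.
\]
\end{lem}

\begin{proof}
Replacing $w$ by $R^{-m}w(R\,\cdot\,)$, we may take $R=1$. Let $\mu=\norm{\nabla_\pureH\arr f}_{L^q(Q_1)}+\norm{\arr g}_{L^q(Q_1)}$.

For $0\leq j\leq m-1$, let $\varphi_j$ be the trace of $\partial_t^jw$ on $Q_1$. Its derivatives of order $m-j$ are components of $\nabla_\pureH\arr f$. We may subtract from $w$ any polynomial $\sum_jt^jP_j(x)/j!$ with $\deg P_j\leq m-1-j$. By the Poincar\'e inequality we may therefore assume that $\norm{\varphi_j}_{W^q_{m-j}(Q_1)}\leq C_q\mu$.

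Extend $\varphi_j$ to $\R^n$ with comparable norm. Since $\frac{2n}{n+1}<q<2$, the Sobolev embedding theorem gives $W^q_{m-j}(\R^n)\subset H^{m-j-1/2}(\R^n)$. By the inverse trace theorem, there is an $F\in W^2_m(\R^{n+1})$ of norm at most $C_q\mu$ such that $\partial_t^jF$ has trace $\varphi_j$ for $0\leq j\leq m-1$.

Let $W=w$ in $\Omega_1^+$ and $W=F$ in $\Omega_1^-$. The traces match, and so $W\in W^2_m(\Omega_1)$. If $\Phi\in C_0^\infty(\Omega_1)$, then
\[
\abs{\B(\Phi,W)}=\abs{\langle\Tr_{m-1}\Phi,\arr g\rangle_{\R^n}+\B_-(\Phi,F)}\leq C_q\mu\norm{\nabla^m\Phi}_{L^2(\Omega_1)},
\]
because the trace maps $W^2_1(\Omega_1)$ into $L^{q'}(Q_1)$ for our range of $q$. By \eqref{eqn:elliptic} and the Lax--Milgram lemma, there is a $V$ in the closure of $C_0^\infty(\Omega_1)$ in $W^2_m(\Omega_1)$ such that $\B(\Phi,V)=\B(\Phi,W)$ for all such $\Phi$, and $\norm{\nabla^mV}_{L^2(\Omega_1)}\leq C_q\mu$. Take $U=W-V$.
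\end{proof}

\subsection{Propagation of smallness}

The next lemma is the only place where the proof of Theorem~\ref{thm:pointwise} uses $t$-independence.

\begin{lem}\label{lem:propagate}
Let $R\geq2(n+1)$ and suppose that $LU=0$ in $\Omega_R$. Then, with $C$ independent of $R$,
\[
\norm{\nabla^mU}_{L^2(\Omega_1^+)}\leq C\norm{\nabla^mU}_{L^2(\Omega_R^-)}+CR^{-(n+1)}\norm{\nabla^mU}_{L^2(\Omega_R)}.
\]
\end{lem}

\begin{proof}
Let $k=n+1$ and $\arr G=\nabla^mU$. Applying \eqref{eqn:dt} $k$ times, in balls of radius comparable to $R$, gives
\[
\norm{\partial_t^k\arr G}_{L^2(\Omega_{R/2})}\leq CR^{-k}\norm{\arr G}_{L^2(\Omega_R)}.
\]
For almost every $(x,t)\in\Omega_1^+$, the $k$th backward difference of $\arr G$ is
\[
\arr G(x,t)+\sum_{j=1}^k(-1)^j\binom kj\arr G(x,t-j)=\int_{[0,1]^k}\partial_t^k\arr G(x,t-s_1-\dots-s_k)\,ds.
\]
The points $(x,t-j)$ lie in $\Omega_R^-$, and the points in the integral lie in $\Omega_{R/2}$. Take norms in $L^2(\Omega_1^+)$.
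\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
By translation it suffices to work at the origin. Let
\[
a(r)=\biggl(\fint_{\Omega_r^+}\abs{\nabla^mw}^2\biggr)^{1/2},\qquad
\mu=\mathcal M\bigl(\abs{\nabla_\pureH\arr f}^q+\abs{\arr g}^q\bigr)(0)^{1/q}.
\]
Let $R\geq2(n+1)$, and apply Lemma~\ref{lem:propagate} to the function $U$ of Lemma~\ref{lem:extend}. Since $\1_+\nabla^mw$ vanishes in $\Omega_R^-$, we find that
\[
a(1)\leq C_qR^{(n+1)/2}\mu+CR^{-(n+1)/2}a(R).
\]
Fix $R$ so large that $CR^{-(n+1)/2}\leq1/2$. By dilation,
\[
a(r)\leq C_q\mu+\tfrac12a(Rr)\qquad\text{for all }r>0.
\]
Iteration gives $a(r)\leq2C_q\mu+2^{-j}a(R^jr)$, and the last term tends to zero as $j\to\infty$ by \eqref{eqn:growth}. Finally, $B((y,s),s/2)\subset\Omega_{2s}^+$ whenever $\abs y<s$, and so $\Nt(\nabla^mw)(0)\leq C\sup_ra(r)\leq C_q\mu$.
\end{proof}

If $\frac{2n}{n+1}<p<\infty$, we may choose $q<p$. The maximal theorem in $L^{p/q}$ then shows that every solution satisfying \eqref{eqn:growth} obeys
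\begin{equation}\label{eqn:N1}
\norm{\Nt(\nabla^mw)}_p\leq C_p\,\E^+_{1,p}(w).
\end{equation}

\subsection{Rough solutions}

To estimate $\nabla^{m-1}v$, we write $v$ as the $t$-derivative of another solution.

\begin{lem}\label{lem:primitive}
Let $v\in\dot W^2_m(\R^{n+1}_+)$ solve $Lv=0$. Suppose that $\arr f=\Tr^+_{m-1}v\in L^2(\R^n)$, and that \eqref{eqn:H} holds for $v$ with some $\arr H\in L^2(\R^n)$. Define an array $\arr J$ by $J_{\gamma+\vec e_{n+1}}=f_\gamma$, and $J_\alpha=0$ if $\alpha_{n+1}=0$. Let $z_0\in\dot W^2_m(\R^n)$ be the solution, provided by \eqref{eqn:horizontal} and the Lax--Milgram lemma, to
\begin{equation}\label{eqn:z0}
\langle\nabla^m\varphi,\mat A(\nabla^mz_0+\arr J)+\arr H\rangle_{\R^n}=0\qquad\text{for all }\varphi\in C_0^\infty(\R^n).
\end{equation}
Then
\begin{equation}\label{eqn:primitive}
\Nt(\nabla^{m-1}v)\leq C_q\,\mathcal M\bigl(\abs{\nabla^mz_0}^q+\abs{\arr f}^q+\abs{\arr H}^q\bigr)^{1/q}.
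\end{equation}
\end{lem}

\begin{proof}
Let $z(x,t)=z_0(x)+\int_0^tv(x,s)\,ds$ and $\arr Z=\nabla^mz_0+\arr J$. Then
\[
\nabla^mz(\,\cdot\,,t)=\arr Z+\int_0^t\nabla^mv(\,\cdot\,,s)\,ds.
\]
Hence $\norm{\nabla^mz(\,\cdot\,,t)-\arr Z}_2\leq t^{1/2}\norm{\nabla^mv}_{L^2(\R^{n+1}_+)}$. It follows that $z$ satisfies \eqref{eqn:growth}, and that each component of $\nabla_\pureH\Tr^+_{m-1}z$ is a component of $\arr Z$.

Given $\Psi\in C_0^\infty(\R^{n+1})$, choose $\Phi\in C_0^\infty(\R^{n+1})$ with $\Phi(x,t)=-\int_t^\infty\Psi(x,s)\,ds$ for $t>-1$. Integrating by parts in $t$ and using \eqref{eqn:H},
\begin{align*}
\B_+(\Psi,z)=\B_+(\partial_t\Phi,z)
&=-\langle\Tr_m\Phi,\mat A\arr Z\rangle_{\R^n}-\B_+(\Phi,v)\\
&=-\langle\Tr_m\Phi,\mat A\arr Z+\arr H\rangle_{\R^n}.
\end{align*}
The components with $\alpha_{n+1}=0$ contribute nothing, by \eqref{eqn:z0}. The remaining components of $\Tr_m\Phi$ are those of $\Tr_{m-1}\Psi$. Thus $Lz=0$ in $\R^{n+1}_+$, and $\M^+_{\mat A}z$ contains the array $g_\gamma=-(\mat A\arr Z+\arr H)_{\gamma+\vec e_{n+1}}$. Now apply Theorem~\ref{thm:pointwise} to $z$, and note that $\abs{\nabla^{m-1}v}\leq\abs{\nabla^mz}$.
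\end{proof}

Since $\norm{\nabla^mz_0}_2\leq C\norm{\arr f}_2+C\norm{\arr H}_2$, we conclude that
\begin{equation}\label{eqn:N0}
\norm{\Nt(\nabla^{m-1}v)}_2\leq C\,\E^+_{0,2}(v)
\end{equation}
for every solution $v\in\dot W^2_m(\R^{n+1}_+)$ normalized so that $\Tr^+_{m-1}v\in L^2(\R^n)$.

\section{The Neumann problem}\label{sec:Neumann}

\subsection{Proof of Theorem~\ref{thm:Neumann}}

Let $w$ solve \eqref{eqn:regular}. The uniform bound on $\norm{\nabla^mw(\,\cdot\,,t)}_2$ implies \eqref{eqn:growth}. Moreover, $\nabla_\pureH\Tr^+_{m-1}w$ is the distributional limit of $\nabla_\pureH\nabla^{m-1}w(\,\cdot\,,t)$ as $t\to0^+$, and so has $L^2$ norm at most $C\norm{\arr g}_2$. Thus $\E^+_{1,2}(w)\leq C\norm{\arr g}_2$, and \eqref{eqn:N1} is the desired estimate.

Let $v$ solve \eqref{eqn:rough}, and put $v_\sigma(x,t)=v(x,t+\sigma)$ for $\sigma>0$. By \eqref{eqn:Fubini}, we have $v_\sigma\in\dot W^2_m(\R^{n+1}_+)$ and $\norm{\A_2^+(t\nabla^mv_\sigma)}_2\leq\norm{\A_2^+(t\nabla^mv)}_2$. Theorem~\ref{thm:trace} therefore gives
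\[
\E^+_{0,2}(v_\sigma)\leq C\norm{\A_2^+(t\nabla^mv)}_2\leq C\norm{\arr h}_{\dot W^2_{-1}(\R^n)}.
\]
Normalize $v$ so that $\nabla^{m-1}v(\,\cdot\,,1)\in L^2(\R^n)$. Then $\Tr^+_{m-1}v_\sigma\in L^2(\R^n)$ for every $\sigma>0$, because $\nabla^mv$ is square integrable between the heights $\sigma$ and $1$. By \eqref{eqn:N0},
\[
\norm{\Nt(\nabla^{m-1}v_\sigma)}_2\leq C\norm{\arr h}_{\dot W^2_{-1}(\R^n)}.
\]
As $\sigma\to0^+$, we have $\nabla^{m-1}v_\sigma\to\nabla^{m-1}v$ in $L^2$ of each ball $B((y,s),s/2)$. Hence $\Nt(\nabla^{m-1}v)\leq\liminf_{j\to\infty}\Nt(\nabla^{m-1}v_{1/j})$, and Fatou's lemma completes the proof.
\qed

\subsection{An argument without area integrals}\label{sec:Rellich}

Area integrals entered the proof above only because the problem \eqref{eqn:rough} is posed in terms of them. The following proposition is not needed elsewhere. It shows that, for a dense class of data, the two estimates require neither \cite{BHM18} nor Section~\ref{sec:known}. Its first step is a difference quotient version of the one-sided Rellich inequality of \cite{BHM18}; compare \cite{JK81}.

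\begin{prp}
Let $\mat A$ be as in Theorem~\ref{thm:Neumann}. For each $\arr g\in\mathfrak T$ there is a solution $w_g\in\dot W^2_m(\R^{n+1}_+)$ with $\M^+_{\mat A}w_g\owns\arr g$ and
\[
\norm{\Nt(\nabla^mw_g)}_2\leq C\norm{\arr g}_2,\qquad
\norm{\Nt(\nabla^{m-1}w_g)}_2\leq C\norm{\arr g}_{\dot W^2_{-1}(\R^n)}.
\]
\end{prp}

\begin{proof}
By \eqref{eqn:slices} and density, $\B_+$ is coercive on $\dot W^2_m(\R^{n+1}_+)$. So there is a $w=w_g$ with $\B_+(\Phi,w)=\langle\Tr^+_{m-1}\Phi,\arr g\rangle_{\R^n}$ for all $\Phi$ in this space. Let $w_\tau(x,t)=w(x,t+\tau)$ and $I=\int_0^\tau\norm{\nabla^mw(\,\cdot\,,t)}_2^2\,dt$. Since $\B_+$ is Hermitian and nonnegative,
\begin{align*}
\lambda I&\leq\B_+(w,w)-\B_+(w_\tau,w_\tau)\leq2\re\B_+(w-w_\tau,w)\\
&=2\re\langle\Tr^+_{m-1}(w-w_\tau),\arr g\rangle_{\R^n}\leq2(\tau I)^{1/2}\norm{\arr g}_2.
\end{align*}
Thus $I/\tau\leq C\norm{\arr g}_2^2$. Letting $\tau\to0^+$ gives $\norm{\nabla_\pureH\Tr^+_{m-1}w_g}_2\leq C\norm{\arr g}_2$, and the first estimate follows from \eqref{eqn:N1}.

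For any $\arr h\in\mathfrak T$, we now have
\begin{align*}
\abs{\langle\arr h,\Tr^+_{m-1}w_g\rangle_{\R^n}}=\abs{\B_+(w_h,w_g)}
&=\abs{\langle\Tr^+_{m-1}w_h,\arr g\rangle_{\R^n}}\\
&\leq C\norm{\arr h}_2\norm{\arr g}_{\dot W^2_{-1}(\R^n)}.
\end{align*}
Hence $\E^+_{0,2}(w_g)\leq C\norm{\arr g}_{\dot W^2_{-1}(\R^n)}$. Normalize $w_g$ and apply \eqref{eqn:N0}.
\end{proof}

\section{The double and single layer potentials}\label{sec:potentials}

In this section we prove Theorem~\ref{thm:potentials}. Let $F$, $\arr g$, $Y$ and $u$ be as in \eqref{eqn:Y} and \eqref{eqn:u}. We consider data of two types $k\in\{0,1\}$, and attach to them a size function $d$.
\begin{itemize}
\item For data of type $1$, we set $d=\abs{\nabla_\pureH\Tr_{m-1}F}+\abs{\arr g}$.
\item For data of type $0$, we are given a representation $\arr g=\sum_{j=1}^n\partial_j\arr G_j$ with $\arr G_j\in C_0^\infty(\R^n)$, and we set $d=\abs{\Tr_{m-1}F}+\sum_j\abs{\arr G_j}$.
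\end{itemize}
In both cases, Theorem~\ref{thm:square} gives $\norm{\A_2^*(t\nabla^m\partial_t^ku)}_2\leq C\norm d_2$.

\subsection{Area integral estimates}

The next proof follows \cite[Section~3.5]{BHM}, except that \eqref{eqn:RH} takes the place of the nontangential estimates used there.

\begin{lem}\label{lem:area}
There is an $\varepsilon>0$ such that, for data of type $k$ and $2\leq p<2+\varepsilon$,
\[
\norm{\A_2^*(t\nabla^m\partial_t^ku)}_p\leq C_p\norm d_p.
\]
\end{lem}

\begin{proof}
We verify \eqref{eqn:Gehring} for $a=\A_2^*(t\nabla^m\partial_t^ku)$. Fix a cube $Q$ of side length $\ell$.

We first localize the data. Let $\eta\in C_0^\infty(8Q)$ equal $1$ in $4Q$, with $\abs{\nabla^i\eta}\leq C\ell^{-i}$ for $i\leq m$. Let $\chi\in C_0^\infty(\R)$ equal $1$ in $(-2\ell,2\ell)$. Put $F_Q=\eta(x)\chi(t)(F-P)$, where $P$ is the polynomial of degree less than $m-1+k$ such that $\int_{8Q}\Tr_i(F-P)=0$ for $0\leq i<m-1+k$. (If $m-1+k=0$ then $P=0$.)

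If $k=0$, replace $\arr G_j$ by $\eta\arr G_j$. If $k=1$, replace $\arr g$ by $\eta\arr g-b\int\eta\arr g$, where $b\in C_0^\infty(8Q\setminus4Q)$, $\int b=1$ and $\abs b\leq C/\abs Q$. Denote by $d_Q$, $Y_Q$, $u_Q$ and $a_Q$ the objects associated to the new data. By Theorem~\ref{thm:square} and the Poincar\'e inequality,
\begin{equation}\label{eqn:local}
\norm{a_Q}_2\leq C\norm{d_Q}_2\leq C\norm d_{L^2(8Q)}.
\end{equation}

In the box $4Q\times(-2\ell,2\ell)$ we have $\nabla^m(F-F_Q)=0$, and the array $\arr g$ is unchanged in $4Q$. By \eqref{eqn:Y}, the function $V=\partial_t^k(Y-Y_Q)$ is a solution in this whole box. There, $\nabla^mV=\nabla^m\partial_t^k(u-u_Q)$ for $t\neq0$.

Let $\widetilde Q=3Q\times(-\ell,\ell)$. By Fubini's theorem, and by H\"older's inequality with exponents $4$ and $4/3$,
\begin{align*}
\int_{\widetilde Q}\abs{\nabla^mV}^{1/2}
&=c\int_{5Q}\iint_{\substack{(y,t)\in\widetilde Q\\ \abs{x-y}<\abs t}}\abs{t\nabla^mV}^{1/2}\,\abs t^{1/2}\,\frac{dy\,dt}{\abs t^{n+1}}\,dx\\
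&\leq C\ell^{1/2}\int_{5Q}(a+a_Q)^{1/2}.
\end{align*}
Combining this with \eqref{eqn:RH} and a covering argument, we obtain
\begin{equation}\label{eqn:far}
\ell\biggl(\fint_{2Q\times(-\ell/2,\ell/2)}\abs{\nabla^mV}^2\biggr)^{1/2}\leq C\fint_{5Q}(a+a_Q).
\end{equation}

Now write $a^2=a_{low}^2+a_{high}^2$, according to whether $\abs t<\ell/2$ or $\abs t\geq\ell/2$ in the integral defining $a$. Then
\[
\int_Qa_{low}^2\leq2\norm{a_Q}_2^2+C\ell\int_{2Q\times(-\ell/2,\ell/2)}\abs{\nabla^mV}^2.
\]
By \eqref{eqn:local} and \eqref{eqn:far}, $(\fint_Qa_{low}^2)^{1/2}$ is bounded by the right hand side of \eqref{eqn:Gehring}.

Finally, let $x\in Q$. If $\abs{x-y}<\abs t$ and $\abs t\geq\ell/2$, then the set of $z\in2Q$ with $\abs{z-y}<\abs t$ contains a ball of radius $\ell/4$. Thus the indicator of the high part of the cone at $x$ is at most $C$ times the average, over $z\in2Q$, of the indicators of the cones at $z$. Minkowski's integral inequality gives $a_{high}(x)\leq C\fint_{2Q}a$. This proves \eqref{eqn:Gehring}, and Lemma~\ref{lem:Gehring} applies.
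\end{proof}

\subsection{Boundary values}

\begin{lem}\label{lem:boundary}
There is an $\varepsilon>0$ such that, for data of type $k$ and $\abs{p-2}<\varepsilon$,
\[
\E^+_{k,p}(u)\leq C_p\norm d_p.
\]
\end{lem}

\begin{proof}
For $p\geq2$, combine Lemma~\ref{lem:area} with Theorem~\ref{thm:trace}. The same argument applies in the lower half space, and to $L^*$.

Let $p<2$. Take data $(F',\arr g')$ of type $1-k$, and let $d'$, $Y'$ and $u'$ be the associated objects for $L^*$. The conjugate of \eqref{eqn:Y} for $L^*$ reads
\[
\B(Y',\Phi)=\langle\arr g',\Tr_{m-1}\Phi\rangle_{\R^n}-\B_+(F',\Phi).
\]
We compute $\B(Y',Y+F)$ from this formula, and again from \eqref{eqn:Y} with $\Phi=Y'$. Since $u=Y+F$ in $\R^{n+1}_+$ and $u'=Y'$ in $\R^{n+1}_-$, we obtain the adjoint relation (compare \cite{Bar17})
\[
\langle\arr g',\Tr^+_{m-1}u\rangle_{\R^n}-\B_+(F',u)=\langle\Tr^-_{m-1}u',\arr g\rangle_{\R^n}+\B_-(u',F).
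\]

The right hand side has modulus at most $C\E^-_{1-k,p'}(u')\norm d_p$, where $\E^-$ is formed with $\mat A^*$. (For the first term, use $\int\arr g=0$ if $k=1$, and integrate by parts if $k=0$.) As $p'>2$, this is at most $C_p\norm{d'}_{p'}\norm d_p$ when $p$ is close to $2$. Taking $F'=0$ bounds the first term in the definition of $\E^+_{k,p}(u)$, and taking $\arr g'=0$ bounds the second.
\end{proof}

\subsection{Nontangential estimates}

It remains to extend \eqref{eqn:N0} to $p$ near $2$. This requires only an $L^p$ estimate for the horizontal equation \eqref{eqn:z0}, which follows from the classical argument of Meyers \cite{Mey63}.

\begin{lem}\label{lem:N0p}
There is an $\varepsilon>0$ with the following property. Let $v\in\dot W^2_m(\R^{n+1}_+)$ be a solution with $\E^+_{0,2}(v)<\infty$, normalized so that $\arr f=\Tr^+_{m-1}v\in L^2(\R^n)$. If $\abs{p-2}<\varepsilon$, then
\[
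\norm{\Nt(\nabla^{m-1}v)}_p\leq C_p\,\E^+_{0,p}(v).
\]
\end{lem}

\begin{proof}
We may assume that $\E^+_{0,p}(v)<\infty$. No nonzero constant lies in $L^2+L^p$, and so $\norm{\arr f}_p\leq\E^+_{0,p}(v)$.

Let $\PP$ be the orthogonal projection in $L^2(\R^n)$ onto the closure of $\{\Tr_m\Phi:\Phi\in C_0^\infty(\R^{n+1})\}$. On each block of components $\alpha=(\zeta,i)$ with $i$ fixed, $\PP$ is the Fourier multiplier that projects onto the vector $(\xi^\zeta)_{\abs\zeta=m-i}$. By Mikhlin's theorem it is bounded on $L^r(\R^n)$ for $1<r<\infty$.

Let $\arr H_2\in L^2$ and $\arr H_p\in L^p$ satisfy \eqref{eqn:H} for $v$, with $\norm{\arr H_p}_p\leq C\E^+_{0,p}(v)$. Their difference annihilates $\Tr_m\Phi$ for every Schwartz function $\Phi$. So the Fourier transform of $\PP(\arr H_2-\arr H_p)\in L^2+L^p$ is supported at the origin, and hence vanishes. Thus $\arr H=\PP\arr H_2=\PP\arr H_p$ lies in $L^2$, satisfies \eqref{eqn:H}, and has $\norm{\arr H}_p\leq C_p\E^+_{0,p}(v)$. We use this $\arr H$ in Lemma~\ref{lem:primitive}.

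Let $\PP_0$ be the part of $\PP$ acting on the block $i=0$. Put $\kappa=\lambda/\Lambda^2$ and $T=\PP_0(I-\kappa\mat A)\PP_0$. Then \eqref{eqn:z0} may be written
\[
\nabla^mz_0=T\nabla^mz_0-\kappa\PP_0(\mat A\arr J+\arr H).
\]
By \eqref{eqn:horizontal}, the norm of $T$ on $L^2$ is at most $(1-\lambda^2/\Lambda^2)^{1/2}$. Its norms on $L^{4/3}$ and $L^4$ are at most $C$. By the Riesz--Thorin theorem, its norm on $L^p$ is at most $1-1/C$ for $\abs{p-2}<\varepsilon$. The Neumann series for $(I-T)^{-1}$ therefore converges in both $L^2$ and $L^p$, and
\[
\norm{\nabla^mz_0}_p\leq C_p\norm{\arr f}_p+C_p\norm{\arr H}_p.
\]
Shrink $\varepsilon$ so that $2-\varepsilon>\frac{2n}{n+1}$, and apply \eqref{eqn:primitive} with $q<p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potentials}]
The function $u$ of \eqref{eqn:u} lies in $\dot W^2_m(\R^{n+1}_+)$, and so satisfies \eqref{eqn:growth}. Combine Lemma~\ref{lem:boundary} with \eqref{eqn:N1} if $k=1$, and with Lemma~\ref{lem:N0p} if $k=0$. We obtain
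\[
\norm{\Nt(\nabla^{m-1+k}u)}_p\leq C_p\norm d_p\qquad\text{for data of type $k$ and }\abs{p-2}<\varepsilon.
\]

Data of type $1$ give \eqref{eqn:S1} and \eqref{eqn:D1}, and data of type $0$ with $\arr g=0$ give \eqref{eqn:D0}. For \eqref{eqn:S0} we use \eqref{eqn:Snabla}: the components $h_\alpha$ with $\alpha_{n+1}\geq1$ are covered by \eqref{eqn:S1}, and the others are data of type $0$ with $F=0$. The area integral bounds follow from Lemma~\ref{lem:area} in the same way. In each case the inputs considered are dense in the space in question, and the theorem follows.
\end{proof}

\begin{thebibliography}{AAAHK11}

\bibitem[ARRV09]{ARRV09}
G. Alessandrini, L. Rondi, E. Rosset and S. Vessella, \emph{The stability for the Cauchy problem for elliptic equations}, Inverse Problems \textbf{25} (2009), 123004.

\bibitem[AAAHK11]{AAAHK11}
M. A. Alfonseca, P. Auscher, A. Axelsson, S. Hofmann and S. Kim, \emph{Analyticity of layer potentials and $L^2$ solvability of boundary value problems for divergence form elliptic equations with complex $L^\infty$ coefficients}, Adv. Math. \textbf{226} (2011), 4533--4606.

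\bibitem[AKS23]{AKS23}
S. Armstrong, T. Kuusi and C. Smart, \emph{Large-scale analyticity and unique continuation for periodic elliptic equations}, Comm. Pure Appl. Math. \textbf{76} (2023).

\bibitem[AA11]{AA11}
P. Auscher and A. Axelsson, \emph{Weighted maximal regularity estimates and solvability of non-smooth elliptic systems I}, Invent. Math. \textbf{184} (2011), 47--115.

\bibitem[AAM10]{AAM10}
P. Auscher, A. Axelsson and A. McIntosh, \emph{Solvability of elliptic systems with square integrable boundary data}, Ark. Mat. \textbf{48} (2010), 253--287.

\bibitem[AS16]{AS16}
P. Auscher and S. Stahlhut, \emph{Functional calculus for first order systems of Dirac type and boundary value problems}, M\'em. Soc. Math. Fr. \textbf{144} (2016).

\bibitem[Bar16]{Bar16}
A. Barton, \emph{Gradient estimates and the fundamental solution for higher-order elliptic systems with rough coefficients}, Manuscripta Math. \textbf{151} (2016), 375--418.

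\bibitem[Bar17]{Bar17}
A. Barton, \emph{Layer potentials for general linear elliptic systems}, Electron. J. Differential Equations (2017), No. 309.

\bibitem[Bar19]{Bar19}
A. Barton, \emph{The $\dot W^{-1,p}$ Neumann problem for higher order elliptic equations}, arXiv:1906.12234.

\bibitem[Bar25]{Bar25}
A. Barton, \emph{The $L^p$ Neumann problem for higher order elliptic equations}, Mem. Differ. Equ. Math. Phys. \textbf{96} (2025), 1--52.

\bibitem[BHM]{BHM}
A. Barton, S. Hofmann and S. Mayboroda, \emph{Nontangential estimates on layer potentials and the Neumann problem for higher order elliptic equations}, arXiv:1808.07137.

\bibitem[BHM17]{BHM17}
A. Barton, S. Hofmann and S. Mayboroda, \emph{Square function estimates on layer potentials for higher-order elliptic equations}, Math. Nachr. \textbf{290} (2017); arXiv:1508.04988.

\bibitem[BHM18]{BHM18}
A. Barton, S. Hofmann and S. Mayboroda, \emph{The Neumann problem for higher order elliptic equations with symmetric coefficients}, Math. Ann. \textbf{371} (2018); arXiv:1703.06962.

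\bibitem[BHM19a]{BHM19a}
A. Barton, S. Hofmann and S. Mayboroda, \emph{Bounds on layer potentials with rough inputs for higher order elliptic equations}, Proc. Lond. Math. Soc. \textbf{119} (2019); arXiv:1703.06847.

\bibitem[BHM19b]{BHM19b}
A. Barton, S. Hofmann and S. Mayboroda, \emph{Dirichlet and Neumann boundary values of solutions to higher order elliptic equations}, Ann. Inst. Fourier \textbf{69} (2019), 1627--1678; arXiv:1703.06963.

\bibitem[Gia83]{Gia83}
M. Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Annals of Mathematics Studies 105, Princeton University Press, 1983.

\bibitem[HKMP15]{HKMP15}
S. Hofmann, C. Kenig, S. Mayboroda and J. Pipher, \emph{The regularity problem for second order elliptic operators with complex-valued bounded measurable coefficients}, Math. Ann. \textbf{361} (2015), 863--907.

\bibitem[HMM15]{HMM15}
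S. Hofmann, M. Mitrea and A. J. Morris, \emph{The method of layer potentials in $L^p$ and endpoint spaces for elliptic operators with $L^\infty$ coefficients}, Proc. Lond. Math. Soc. \textbf{111} (2015), 681--716.

\bibitem[JK81]{JK81}
D. Jerison and C. Kenig, \emph{The Neumann problem on Lipschitz domains}, Bull. Amer. Math. Soc. \textbf{4} (1981), 203--207.

\bibitem[KP93]{KP93}
C. Kenig and J. Pipher, \emph{The Neumann problem for elliptic equations with nonsmooth coefficients}, Invent. Math. \textbf{113} (1993), 447--509.

\bibitem[Mey63]{Mey63}
N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa \textbf{17} (1963), 189--206.

\bibitem[Ver05]{Ver05}
G. Verchota, \emph{The biharmonic Neumann problem in Lipschitz domains}, Acta Math. \textbf{194} (2005), 217--279.

\end{thebibliography}

\end{document}
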